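\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathcal K}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ph}[5]{\,{}_{#1}\varphi_{#2}\!\left(\genfrac{}{}{0pt}{}{#3}{#4};#5\right)}
\numberwithin{equation}{section}

\begin{document}

\title[Summation formulas in the indeterminate case]{Bilinear summation formulas for Al-Salam--Chihara polynomials in the indeterminate case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
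Groenevelt derived two dual summation formulas from the action of a twisted primitive element $Y_s$ in the tensor product of a positive and a negative discrete series representation of $U_q(\su(1,1))$. They require $|s|\ge q^{-1}$, which makes a moment problem determinate, and one variable is confined to a lattice. We treat all remaining real values of $s+s^{-1}$. The first formula is extended to an arbitrary complex argument, and Askey--Wilson functions replace the Askey--Wilson polynomials. For the second formula we determine all solutions of the moment problem for which it survives. They are characterized by a periodicity of the Stieltjes transform, and they are exactly the solutions compatible with the Clebsch--Gordan decomposition. They form a convex set of infinite dimension, but at most two of them are N-extremal, and none is if $s$ is not real.
\end{abstract}
\maketitle

\section{Introduction}
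Many identities for orthogonal polynomials express the fact that an operator in a tensor product of two representations can be diagonalized in two ways. This idea of Granovskii and Zhedanov \cite{GZ} was developed by Koelink and Van der Jeugt \cite{KJ1,KJ2} for the positive discrete series of $U_q(\su(1,1))$, where the operator is built from a twisted primitive element $Y_s$. Groenevelt \cite{G1} considered the product of a positive and a negative discrete series representation. His main results are two dual formulas \cite[Thms.~3.9, 3.10]{G1}. The first evaluates a sum of products of an Al-Salam--Chihara polynomial in base $q^2$, one in base $q^{-2}$, and a continuous dual $q$-Hahn polynomial. The value is an Askey--Wilson polynomial times a little $q$-Jacobi function. The second is a sum over the orthogonality measure of the polynomials in base $q^{-2}$.

In both formulas $s$ is real with $|s|\ge q^{-1}$, and the polynomials in base $q^{-2}$ are evaluated at mass points of their measure. However, the operator depends only on $\sigma=s+s^{-1}$, and it is symmetric for every real $\sigma$. So the interval $|\sigma|<q+q^{-1}$ is left out, and with it all $s$ on the unit circle. On this interval the moment problem is indeterminate \cite{AI}.

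In this paper we settle the missing range. Theorem \ref{thmA} evaluates the first sum for an arbitrary complex argument. For the second formula a solution of the moment problem has to be chosen, and one might expect that any N-extremal solution, i.e.\ any self-adjoint extension, will do. This is false. Our main result, theorem \ref{thmB}, gives a necessary and sufficient condition on the solution, together with the formula for every solution that satisfies it. Theorem \ref{thmC} parametrizes these solutions. If $s$ is not real none of them is N-extremal, and the simplest one is absolutely continuous on the whole real line.

Let us describe the closest earlier work. For the Lie algebra $\su(1,1)$, a summation formula with continuous arguments was found by Groenevelt, Koelink and Rosengren \cite{GKR}. Groenevelt \cite[\S8]{G2} obtained identities for Askey--Wilson functions from Racah coefficients of $U_q(\su(1,1))$. Theorem \ref{thmA}, the more elementary of our results, is of the same type. A recent bilinear sum based on the determinate measure is in \cite[\S5]{CG}. The Nevanlinna parametrization of the moment problem is due to Chihara and Ismail \cite{CI}, and lemma \ref{lemN} is a version of it. Particular solutions appear in \cite{ChI,CK2,G3}. Our periodicity condition plays the role that the $q$-Pearson equation has for the Stieltjes--Wigert polynomials in \cite{Ch,CK1}. As far as we know, the compatibility of the solutions with tensor products has not been studied before.

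Section \ref{sec2} collects the operators and their eigenfunctions. In section \ref{sec3} we prove the first formula. In section \ref{sec4} we prove the criterion and the dual formula, and in section \ref{sec5} we find the measures that satisfy the criterion.

\medskip
\emph{Notations.} Let $0<q<1$. We follow \cite{GR}, but all $q$-shifted factorials have base $q^2$. Thus $(x)_n=(x;q^2)_\infty/(xq^{2n};q^2)_\infty$ for $n\in\Z$, and $\theta(x)=(x,q^2/x)_\infty$ satisfies
\begin{equation}\label{theta}
\theta(q^{-2k}x)=(-x)^kq^{-k(k+1)}\theta(x).
\end{equation}
Exponents $\pm1$ indicate a product over all choices of sign. We put $[t]=t+t^{-1}$ and $\|t\|=\max(|t|,|t|^{-1})$, and throughout
\[
x=[u],\qquad y=[t],\qquad \zeta=[z],\qquad \sigma=[s].
\]
The representation labels $k_1,k_2>0$ are arbitrary, and we write
\[
a=q^{2k_1},\qquad b=q^{2k_2},\qquad \la_m=aq^{2m}/b,\qquad N_a=(q^2,a^2)_\infty .
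\]
$\T$ is the unit circle, $\D$ is the open unit disc, $\C_\pm$ are the open upper and lower half-planes, and $\D_\pm=\D\cap\C_\pm$. The letter $M$ denotes a constant that may change from line to line.

\section{The tensor product representation}\label{sec2}
In this section we write down the operators in $\pi^+_{k_1}\otimes\pi^-_{k_2}$ and the special functions that diagonalize them.

\subsection{The operators}
We use the generators $A,B,C,D$, the coproduct and the discrete series of \cite[\S2.1]{G1}. Put
\[
K=A^2,\qquad E=(q^{-1}-q)q^{1/2}BA,\qquad X=E+E^*+\sigma K,
\]
so that $X=(q^{-1}-q)Y_sA+\sigma$. We normalize the central Casimir element $\Om$ by
\begin{equation}\label{EE}
E^*E=1-qK\Om+q^2K^2 .
\end{equation}
Let $\alpha_i=\sqrt{(1-q^{2i+2})(1-a^2q^{2i})}$, and let $\beta_i$ be the same with $b$ in place of $a$. Define Jacobi matrices on $\ell^2(\Z_{\ge0})$ by
\begin{align*}
J^a_ye_i&=\alpha_ie_{i+1}+aq^{2i}y\,e_i+\alpha_{i-1}e_{i-1},\\
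J^-e_j&=b^{-1}q^{-2j}\big(-q^{-1}\beta_je_{j+1}+\sigma e_j-q\beta_{j-1}e_{j-1}\big).
\end{align*}
Then $\pi^+_{k_1}(X)=J^a_\sigma$ and $\pi^-_{k_2}(X)=J^-$.

From now on $K,E,X,\Om$ denote the operators in the tensor product. We write $e_{ij}=e_i\otimes e_j$, and $m$ always stands for $i-j$. Let $\mathcal D$ be the span of the $e_{ij}$, and let $\mathcal D_m$ be the span of those with fixed $m$. On $\mathcal D$ we have
\begin{equation}\label{X}
X=J_0^a\otimes1+\pi^+_{k_1}(K)\otimes J^-,
\end{equation}
and
\begin{align*}
Ke_{ij}&=\la_me_{ij},\\
Ee_{ij}&=\alpha_ie_{i+1,j}-q\la_m\beta_{j-1}e_{i,j-1},\\
E^*e_{ij}&=\alpha_{i-1}e_{i-1,j}-q^{-1}\la_m\beta_je_{i,j+1},\\
\Om e_{ij}&=\alpha_i\beta_je_{i+1,j+1}+\alpha_{i-1}\beta_{j-1}e_{i-1,j-1}\\
&\qquad+\big(aq^{2i}[b/q]+bq^{2j}[a/q]-abq^{2i+2j}[q]\big)e_{ij}.
\end{align*}
The operator $\Om$ is bounded. Its spectral decomposition is the decomposition of the tensor product into irreducibles, see \cite{KM} and \cite[Thm.~2.4]{G1}.

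\subsection{Al-Salam--Chihara polynomials}
Let $S_n(x,y;a)$ be the orthonormal polynomials in $x$ of the matrix $J_y^a$. They are Al-Salam--Chihara polynomials with parameters $at$, $a/t$, and by \cite[\S3.8]{KS}
\begin{equation}\label{gen}
\sum_{n\ge0}\sqrt{\frac{(a^2)_n}{(q^2)_n}}\,S_n(x,y;a)\,w^n=\frac{(awt^{\pm1})_\infty}{(wu^{\pm1})_\infty}.
\end{equation}
Cauchy's estimate gives
\begin{equation}\label{bound}
|S_n(x,y;a)|\le M\rho^{-n}(-\rho|t|^{\pm1})_\infty,\qquad 0<\rho<1/\|u\|,
\end{equation}
where $M$ depends only on $a$ and $\rho\|u\|$. For $u\in\T\setminus\{\pm1\}$, Darboux's method gives
\begin{equation}\label{darboux}
\sqrt{N_a}\,S_n(x,y;a)=\frac{(aut^{\pm1})_\infty}{(u^2)_\infty}u^{-n}+\frac{(at^{\pm1}/u)_\infty}{(u^{-2})_\infty}u^n+o(1).
\end{equation}

Comparing recurrence relations, we see that the orthonormal polynomials of $J^-$ are
\[
R_j(y)=q^jS_j(\sigma,y;b).
\]
These are Al-Salam--Chihara polynomials in base $q^{-2}$. By \eqref{X}, the array
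\[
F_{ij}(x,y)=S_i(x,y;a)R_j(y)
\]
satisfies $XF=xF$ entrywise. For $f=\sum f_{ij}e_{ij}\in\mathcal D$ we put $\hat f=\sum f_{ij}F_{ij}$.

Define
\[
t_k=auq^{2k},\qquad y_k=[t_k],\qquad
w_k(a,u)=\frac{(1-t_k^2)(a^2)_k(q^{2k+2}u^2)_\infty}{(q^2)_k(a^2u^2q^{2k})_\infty}\,u^{2k}q^{2k^2}.
\]
We use the following result of Askey and Ismail \cite[Thm.~3.2, (3.80)--(3.82)]{AI}. For real $\sigma$, the moment problem of the $R_j$ is indeterminate if and only if $q<|s|<q^{-1}$. For real $s$ with $0<|s|\le q$, its unique solution is
\[
\mu_s=\sum_{p\ge0}w_p(b,s)\,\delta_{[bsq^{2p}]}.
\]
By analytic continuation, $\int R_jR_{j'}\,d\mu_s=\delta_{jj'}$ for all complex $s$ with $0<|s|<q^{-1}$. In general $\mu_s$ is a complex measure on $\C$.

\begin{lem}\label{lemres}
For $u\in\D\setminus\R$ and $y\in\R$,
\[
\big\langle(x-J^a_y)^{-1}e_{i'},e_i\big\rangle=\frac1a\sum_{k\ge0}w_k(a,u)\frac{S_i(x,y_k;a)S_{i'}(x,y_k;a)}{y_k-y}.
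\]
\end{lem}
\begin{proof}
At $t=t_k$ the factor $(w/u)_\infty$ cancels in \eqref{gen}. Hence $|S_i(x,y_k;a)|\le M^{k+1}q^{-k^2}\rho^{-i}$ for $1<\rho<1/|u|$. So for fixed $i'$ the series converges in $\ell^2$. Applying $x-J^a_y$ multiplies $S_i(x,y_k;a)$ by $aq^{2i}(y_k-y)$. The resulting sum is $\delta_{ii'}$, by the orthogonality above with $(b,s)$ replaced by $(a,u)$.
\end{proof}

Separating the vanishing factor of $(au/t)_\infty$, we also find, for $u^2\notin q^{2\Z}$ and $|u|\le1$,
\begin{equation}\label{res}
\lim_{y\to y_k}\frac{y_k-y}{(au^{\pm1}t^{\pm1})_\infty}=\frac{w_k(a,u)}{auN_a\,\theta(u^{-2})}.
\end{equation}

\subsection{Clebsch--Gordan coefficients}
Let $P_{ij}(\zeta)$ be the orthonormal polynomial of degree $\min(i,j)$ of the Jacobi matrix $\Om|_{\mathcal D_m}$. It is a continuous dual $q$-Hahn polynomial in base $q^2$ with argument $\zeta/2$. Its parameters are $(q\la_m,ab/q,qb/a)$ for $m\ge0$, and $(q/\la_m,ab/q,qa/b)$ for $m\le0$.

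As $\min(i,j)\to\infty$, the transfer matrix of the recurrence converges, uniformly in $m$, to a matrix with spectral radius $\|z\|$. Hence
\begin{equation}\label{Pbound}
|P_{ij}(\zeta)|\le M\rho^{-\min(i,j)},\qquad 0<\rho<1/\|z\|,
\end{equation}
uniformly in $m$ and locally uniformly in $z$. The recurrence also shows that
\begin{equation}\label{Plim}
\lim_{j\to\infty}P_{ij}(\zeta)=S_i(\zeta,[b/q];a).
\end{equation}

We use the normalization $C_{ij}=c_mP_{ij}$, where
\[
c_n=\frac{(qaz^{\pm1}/b)_n}{\sqrt{(q^2,a^2)_n}},\qquad c_{-n}=\frac{(-b/a)^nq^{n^2}}{\sqrt{(q^2,b^2)_n}},\qquad n\ge0 .
\]
Let $\Lambda_m:\mathcal D_m\to\C[\zeta]$ be the linear map $e_{ij}\mapsto C_{ij}$, and put $d_m=(1-q\la_mz)(1-q\la_m/z)$.

\begin{lem}\label{lemLa}
We have $\Lambda_m\Om=\zeta\Lambda_m$, $\ \Lambda_{m+1}E=d_m\Lambda_m$ and $\Lambda_mE^*=\Lambda_{m+1}$.
\end{lem}
\begin{proof}
The first relation is the recurrence for $P_{ij}$. The basis vector $v_m$ with $\min(i,j)=0$ is cyclic for $\Om$ in $\mathcal D_m$, and $\Om$ commutes with $E$ and $E^*$. So it suffices to check the second relation on $v_m$ and the third on $v_{m+1}$.

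For $m\ge0$ we have $Ev_m=\alpha_mv_{m+1}$, which gives the second. For $m<0$ we have $E^*v_{m+1}=-q\la_m\beta_{-m-1}v_m$, which gives the third. In both cases the other relation follows from $\Lambda_mE^*E=d_m\Lambda_m$, which is \eqref{EE}.
\end{proof}

Write $d\varpi=(2\pi)^{-1}(z^{\pm2})_\infty\,d\arg z$ on the upper half of $\T$. If
\begin{equation}\label{range}
q<a/b<q^{-1},\qquad ab<q,
\end{equation}
there are no discrete masses. By \cite[\S3.3]{KS}, the $C_{ij}$ with fixed $m$ are then orthonormal with respect to
\begin{equation}\label{Cweight}
\frac{N_aN_b\,d\varpi}{(qaz^{\pm1}/b)_m\,(qaz^{\pm1}/b,\,qbz^{\pm1}/a,\,abz^{\pm1}/q)_\infty}.
\end{equation}

\subsection{Little $q$-Jacobi functions}
Define
\[
\Phi(\la;v,w,z)=(q^2v^2,q\la/z)_\infty\ph21{qvzw,\ qvz/w}{q^2v^2}{q^2,\frac{q\la}z}.
\]
By \cite[(III.4)]{GR} this function is entire in $\la$ and $v$, and invariant under $w\mapsto1/w$ and $z\mapsto1/z$. The $q$-hypergeometric equation becomes
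\begin{equation}\label{qdiff}
v^{-1}\Phi(q^{-2}\la)+([w]\la-[v])\Phi(\la)+v(1-q\la z)(1-q\la/z)\Phi(q^2\la)=0 .
\end{equation}
With $\epsilon_m=(-a/b)^mq^{m(m-1)}$ we put
\[
\phi_m(s)=\epsilon_ms^m\,\Phi(1/\la_m;1/s,u,z),\qquad \psi_m(u)=u^m\,\Phi(\la_m;u,s,z).
\]
By \eqref{qdiff}, both $\phi_m(s)$ and $\phi_m(1/s)$ solve
\begin{equation}\label{rec}
xT_m=T_{m+1}+\sigma\la_mT_m+d_{m-1}T_{m-1}.
\end{equation}
Apply the three-term transformation \cite[(III.32)]{GR} to the ${}_2\varphi_1$-series in $\psi_m(u)$ and use \eqref{theta}. This gives
\begin{equation}\label{conn}
\sum_{v=s^{\pm1}}\frac{\theta(bv/au)\,\phi_m(v)}{\theta(v^2)\,(quz^{\pm1}/v)_\infty}
=\frac{(qbz^{\pm1}/a)_\infty(qaz^{\pm1}/b)_m}{(qus^{\pm1}z^{\pm1})_\infty}\,\psi_m(u).
\end{equation}

\section{Summation formulas}\label{sec3}
In this section $s$ is complex. We evaluate the first sum for arbitrary $y$, and then specialize $y$ to the points $y_k$.

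\subsection{Arbitrary argument}
For $q\|u\|\|z\|<|s|$ define the entire function of $y$
\begin{equation}\label{Kdef}
\K_s(x,y,\zeta)=(bst^{\pm1})_\infty\sum_{n\ge0}\Big(\frac qs\Big)^nS_n(x,y;a)\,S_n(\zeta,[b/q];a).
\end{equation}
The sum is the nonsymmetric Poisson kernel of Askey, Rahman and Suslov \cite{ARS}. In the form given in \cite[Prop.~3.1]{KJ2}, their evaluation reads
\begin{multline}\label{8W7}
\K_s=\frac{(bst^{\pm1},\,qazt^{\pm1}/s,\,abu/s,\,q^2au/bs)_\infty}{(qu/sz,\,qz/su,\,quz/s,\,qa^2uz/s)_\infty}\\
\times{}_8W_7\Big(\frac{a^2uz}{qs};aut,\frac{au}t,\frac{abz}q,\frac{qaz}b,\frac{quz}s;q^2,\frac q{suz}\Big).
\end{multline}
So $\K_s$ is a multiple of an Askey--Wilson function.

\begin{thm}\label{thmA}
Let $m\in\Z$, $y\in\C$ and $q\|s\|\|u\|\|z\|<1$. Then
\[
\sum_{i-j=m}S_i(x,y;a)R_j(y)C_{ij}(\zeta)
=\frac{\K_s(x,y,\zeta)\,\phi_m(s)}{N_b\,\theta(s^2)}+\frac{\K_{1/s}(x,y,\zeta)\,\phi_m(1/s)}{N_b\,\theta(s^{-2})},
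\]
and the series converges absolutely. At $s=\pm1$ the right hand side is to be read as a limit.
\end{thm}
\begin{proof}
Call the sum $T_m$. By \eqref{bound} and \eqref{Pbound} it converges geometrically and locally uniformly on the stated domain. This domain is connected, so by analytic continuation we may assume $s,u,z\in\T\setminus\{\pm1\}$.

We apply $\Lambda_m$ to the part of $XF=xF$ with $i-j=m$. The matrices of $E$ and $E^*$ between neighbouring spaces $\mathcal D_m$ are two-diagonal and bounded, so the series may be rearranged. Lemma \ref{lemLa} then shows that $T_m$ solves \eqref{rec}.

For $m=-n\le0$ we have
\[
\frac{T_m}{\epsilon_m}=\frac1{\sqrt{(q^2,b^2)_n}}\sum_{i\ge0}q^iS_i(x,y;a)\,S_{i+n}(\sigma,y;b)\,P_{i,i+n}(\zeta).
\]
Insert \eqref{darboux} for $S_{i+n}$ and use \eqref{Plim}. Dominated convergence applies by \eqref{Pbound}, and gives
\[
\frac{T_m}{\epsilon_m}=\frac{\K_s\,s^m}{N_b(s^2)_\infty}+\frac{\K_{1/s}\,s^{-m}}{N_b(s^{-2})_\infty}+o(1),\qquad m\to-\infty .
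\]
On the other hand, $\phi_m(s)/\epsilon_m=(q^2/s^2)_\infty s^m+o(1)$. A nontrivial combination of $s^m$ and $s^{-m}$ does not tend to zero, and no $d_m$ vanishes. So $\phi_m(s)$ and $\phi_m(1/s)$ form a basis of the solutions of \eqref{rec}, and the coefficients of $T_m$ are the stated ones.
\end{proof}

\begin{rem}\label{remA}
(i) For $u,z\in\T$ the condition is $q<|s|<q^{-1}$, which is the indeterminate range. It cannot be relaxed for general $y$, since for generic parameters the terms behave like $(q\|s\|\|u\|\|z\|)^j$.

(ii) At $t=bq^{2p}/s$, $p\in\Z_{\ge0}$, the second term vanishes. One factor in \eqref{gen} then cancels, so the series converges whenever $q\|u\|\|z\|<|s|$, and the formula continues to that domain. This case is \cite[Thm.~3.9]{G1}. Its form with an Askey--Wilson polynomial is \eqref{Tk} below, with the roles of $(a,u,i)$ and $(b,1/s,j)$ interchanged.
\end{rem}

\subsection{The points $y_k$}
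We need the Askey--Wilson polynomials
\[
p_k(\zeta)=p_k(\tfrac12\zeta;qus,qu/s,qa/b,ab/q\,|\,q^2).
\]
The following facts are in \cite[\S3.1]{KS}. If the parameters lie in $\D$ and are real or conjugate in pairs, the $p_k$ are orthogonal with respect to
\[
d\varrho=\frac{d\varpi}{(qus^{\pm1}z^{\pm1},\,qaz^{\pm1}/b,\,abz^{\pm1}/q)_\infty},
\]
with squared norms
\[
H_k=\frac{(a^2u^2q^{2k})_\infty}{(1-t_k^2)\,(q^{2k+2},\,q^{2k+2}u^2,\,a^2q^{2k},\,bs^{\pm1}t_k,\,q^2s^{\pm1}t_k/b)_\infty}.
\]
They satisfy $\zeta p_k=(\mathsf Tp)_k$, where
\[
(\mathsf Tg)_k=\mathsf a_kg_{k+1}+\mathsf b_kg_k+\mathsf c_kg_{k-1},\qquad \mathsf c_0=0,\qquad \frac{\mathsf a_k}{H_k}=\frac{\mathsf c_{k+1}}{H_{k+1}} .
\]
The coefficients are rational in the parameters and converge as $k\to\infty$, and $\mathsf a_0=1/(1-q^2a^2u^2)$. The generating function shows that $|p_k(\zeta)|\le M^{k+1}$, locally uniformly in all variables. Finally we put
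\[
\gamma_k=\frac{(bs^{\pm1}t_k)_\infty}{(a^2)_k}\Big(\frac b{qau^2}\Big)^kq^{-2k^2}.
\]

\begin{lem}\label{lemlat}
As meromorphic functions of the parameters,
\begin{align}
\K_s(x,y_k,\zeta)&=\frac{\theta(bs/au)}{(quz^{\pm1}/s)_\infty}\,\gamma_k\,p_k(\zeta),\label{Kk}\\
\frac{w_k(a,u)}{(bs^{\pm1}t_k^{\pm1})_\infty}&=\frac1{N_a\,\theta(bs^{\pm1}/au)\,\gamma_k^2H_k}.\label{wH}
\end{align}
\end{lem}
\begin{proof}
At $t=t_k$ the series in \eqref{8W7} terminates. Watson's transformation \cite[(III.18)]{GR} turns $\K_s$ into
\begin{multline*}
\frac{(bst_k^{\pm1},\,abu/s,\,q^2au/bs)_\infty\,(q^{-2k}u^{-2})_k}{(quz^{\pm1}/s)_\infty\,(a^2)_k}\\
\times\ph43{q^{-2k},\,a^2u^2q^{2k},\,quz/s,\,qu/sz}{q^2u^2,\,abu/s,\,q^2au/bs}{q^2,q^2}.
\end{multline*}
Expressing the ${}_4\varphi_3$-series through $p_k$, we get
\[
\K_s=\frac{(bs^{\pm1}t_k)_\infty\,\theta(bs/t_k)}{(quz^{\pm1}/s)_\infty\,(a^2)_k}\,(-su)^{-k}q^{-k^2}p_k(\zeta),
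\]
and \eqref{theta} gives \eqref{Kk}. Directly from the definitions,
\[
\frac{w_k\gamma_k^2H_k}{(bs^{\pm1}t_k^{\pm1})_\infty}=\frac{(b/qau)^{2k}q^{-2k^2}}{N_a\,\theta(bs^{\pm1}/t_k)},
\]
and \eqref{theta} gives \eqref{wH}.
\end{proof}

To $f\in\mathcal D$ we associate the sequence
\[
f_k=\hat f(x,y_k)/\gamma_k,\qquad k\ge0 .
\]

\begin{prop}\label{proplat}
Let $0<|u|<q^{-1}$ and $s,z\in\C\setminus\{0\}$. Then $(\Om f)_k=(\mathsf Tf)_k$ wherever both sides are defined, and
\begin{equation}\label{dualsum}
\sum_{k\ge0}\frac{F_{ij}(x,y_k)\,p_k(\zeta)}{\gamma_kH_k}=N_a\,C_{ij}(\zeta)\,\psi_m(u).
\end{equation}
\end{prop}
\begin{proof}
Assume first that \eqref{range} holds, that $q<u<1$, and that $s\in\T\setminus\{\pm1\}$. The product $\gamma_kp_k$ is invariant under $s\mapsto1/s$. So theorem \ref{thmA}, \eqref{Kk} and \eqref{conn} give
\begin{equation}\label{Tk}
\sum_{i-j=m}F_{ij}(x,y_k)C_{ij}(\zeta)=\frac{(qbz^{\pm1}/a)_\infty(qaz^{\pm1}/b)_m}{N_b\,(qus^{\pm1}z^{\pm1})_\infty}\,\gamma_k\,p_k(\zeta)\,\psi_m(u),
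\end{equation}
uniformly for $z\in\T$. Integrating against \eqref{Cweight}, we find
\[
f_k=N_a\int\Lambda_m(f)\,\psi_m(u)\,p_k\,d\varrho,\qquad f\in\mathcal D_m .
\]
The first statement now follows from $\Lambda_m\Om=\zeta\Lambda_m$. Moreover, \eqref{dualsum} is the expansion of its right hand side in the orthogonal basis $\{p_k\}$.

It remains to remove the restrictions. The function $1/\gamma_kH_k$ is holomorphic for $0<|u|<q^{-1}$, $s\ne0$ and $a,b$ near $(0,1)$. It is locally uniformly $O(M^kq^{2k^2})$, while the other factors in the sum are $O(M^k)$. So both statements extend by analytic continuation.
\end{proof}

\section{The dual formula}\label{sec4}
In this section $\sigma$ is real and $q<|s|<q^{-1}$. We let $\mu$ be any solution of the moment problem, i.e.\ a positive measure on $\R$ for which the $R_j$ are orthonormal.

\subsection{The criterion}
The map $e_{ij}\mapsto R_j(\cdot)e_i$ extends to an isometry into $L^2(\mu;\ell^2)$. By \eqref{X} it carries $X$ into the self-adjoint operator $\int^\oplus J^a_y\,d\mu(y)$. Let $\mathcal E_\mu$ be the compression of the spectral measure of this operator to the tensor product.

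If $\mu$ is N-extremal, the isometry is unitary and $\mathcal E_\mu$ is the spectral measure of a self-adjoint extension of $X$. In the determinate case the construction is that of \cite[Prop.~3.6]{G1}. We call $\mu$ \emph{admissible} if $\mathcal E_\mu$ commutes with $\Om$, that is, if it respects the Clebsch--Gordan decomposition.

Let $W_\mu(y)=\int(y-\eta)^{-1}d\mu(\eta)$, and write $W_s$ for the Stieltjes transform of $\mu_s$. The function
\[
\Pi_\mu(t)=(bs^{\pm1}t^{\pm1})_\infty\big(W_\mu(y)-W_s(y)\big)
\]
is holomorphic on $\D_+\cup\D_-$, because the product cancels the poles of $W_s$.

We call $u$ \emph{regular} if $|u|\le1$, $u\notin\R$ and $us,u/s\notin(0,\infty)$. For $u\in\T$ this only excludes $x=\pm2$ and $x=\sigma$. For regular $u$ the numbers $\gamma_k$ and $H_k$ are finite and nonzero. Also the $y_k$ stay at a positive distance from $\R$ and from the support of $\mu_s$.

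For $u,z\in\T$ with $u$ regular we consider
\[
I_{ij}=\int_\R\frac{S_i(x,y;a)\,R_j(y)\,\K_s(x,y,\zeta)}{(au^{\pm1}t^{\pm1})_\infty}\,d\mu(y).
\]
Up to a factor independent of $y$, the function $1/(au^{\pm1}t^{\pm1})_\infty$ is the weight function of the polynomials $S_i(\cdot,y;a)$. So $I_{ij}$ is the counterpart of the sum in \cite[Thm.~3.10]{G1}.

\begin{thm}\label{thmB}
The integrals $I_{ij}$ converge absolutely, and the following are equivalent.
\begin{enumerate}
\item[(i)] The measure $\mu$ is admissible.
\item[(ii)] For all $z\in\T$ and all regular $u\in\T$, the integral $I_{ij}$ is the product of $P_{ij}(\zeta)$ and a factor that depends on $(i,j)$ only through $i-j$.
\item[(iii)] $\Pi_\mu(q^2t)=\Pi_\mu(t)$ for all $t\in\D_+\cup\D_-$.
\end{enumerate}
If these conditions hold, then
\begin{equation}\label{dual}
I_{ij}=\frac{C_{ij}(\zeta)}{N_a}\sum_{v=u^{\pm1}}\frac{\Pi_\mu(av)\,\psi_m(v)}{av\,\theta(v^{-2})\,\theta(b/asv)\,(qvz^{\pm1}/s)_\infty}.
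\end{equation}
\end{thm}

\subsection{Proof of the criterion}
We express both the resolvent of $\mathcal E_\mu$ and the integrals $I_{ij}$ through the form
\[
\Sigma_u(f,g)=\sum_{k\ge0}\Pi_\mu(t_k)\frac{f_kg_k}{H_k}.
\]
Here $u$ is regular, $f\in\mathcal D$, and $g$ is a sequence with $g_k=O(M^k)$. Note that $f_k=O(M^kq^{2k^2})$ and $H_k\to1$.

\begin{lem}\label{lemS}
We have $\Pi_\mu(t_k)=O(M^k)$, so $\Sigma_u(f,g)$ converges absolutely. If \textup{(iii)} holds, then
\begin{equation}\label{sym}
\Sigma_u(\Om f,g)=\Sigma_u(f,\mathsf Tg)\qquad\text{for all }f\in\mathcal D .
\end{equation}
Conversely, if \eqref{sym} holds for one sequence $g$ with $g_1\ne0$, then $\Pi_\mu(au)=\Pi_\mu(q^2au)$.
\end{lem}
\begin{proof}
The measures $\mu$ and $\mu_s$ have the same moments, so
\[
R_k(y_k)^2\,(W_\mu-W_s)(y_k)=\int\frac{R_k(\eta)^2}{y_k-\eta}\,d(\mu-\mu_s)(\eta).
\]
The contribution of $\mu$ is bounded. For $\mu_s$ we use \eqref{bound} with $\rho<qb$. This gives
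\[
|w_p(b,s)|\,|R_k([bsq^{2p}])|^2\le M\rho^{-2k}(\rho/qb)^{2p},
\]
so the contribution of $\mu_s$ is $O(M^k)$.

The zeros of $R_k$ are real, and its leading coefficient has modulus at least $b^kq^{k^2}$. Since $|\im y_k|\ge q^{-2k}/M$, we get $|R_k(y_k)|\ge M^{-k}q^{-k^2}$. Finally $(bs^{\pm1}t_k^{\pm1})_\infty=O(M^kq^{-2k^2})$. This proves the estimate.

By proposition \ref{proplat} and $\mathsf a_k/H_k=\mathsf c_{k+1}/H_{k+1}$,
\[
\Sigma_u(\Om f,g)-\Sigma_u(f,\mathsf Tg)=\sum_{k\ge0}\big(\Pi_\mu(t_k)-\Pi_\mu(t_{k+1})\big)\frac{\mathsf a_k}{H_k}\,(f_{k+1}g_k-f_kg_{k+1}).
\]
So (iii) implies \eqref{sym}.

For the converse, choose $f$ in the span of the $e_{0j}$ with $\hat f=\prod_{l=1}^n(1-t_ly+t_l^2)$. Then $f_k=0$ for $1\le k\le n$, and $|f_k|\le M^{k+1}q^{k^2}$ uniformly in $n$. Moreover $f_0$ has a nonzero limit as $n\to\infty$. In the limit only the term containing $f_0g_1$ remains. As $\mathsf a_0g_1\ne0$, we obtain $\Pi_\mu(t_0)=\Pi_\mu(t_1)$.
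\end{proof}

\begin{proof}[Proof of theorem \ref{thmB}]
\emph{Equivalence of \textup{(i)} and \textup{(iii)}.} Let $u\in\D$ be regular. For $f\in\mathcal D$ put $\tilde f_k(y)=\sum f_{ij}S_i(x,y_k;a)R_j(y)$. For $\nu=\mu$ or $\nu=\mu_s$ define the bilinear form
\[
G_\nu(f,g)=\frac1a\sum_{k\ge0}w_k(a,u)\int\frac{\tilde f_k(y)\,\tilde g_k(y)}{y_k-y}\,d\nu(y),\qquad f,g\in\mathcal D .
\]
The sum and integral converge absolutely. By lemma \ref{lemres}, $G_\mu$ is the form of the operator $\int(x-\xi)^{-1}d\mathcal E_\mu(\xi)$. The regular $u$ are dense in $\D$. So $\mu$ is admissible if and only if $G_\mu(\Om f,g)=G_\mu(f,\Om g)$ for all $f,g\in\mathcal D$ and all regular $u\in\D$.

We claim that
\begin{equation}\label{Gs}
G_{\mu_s}(\Om f,g)=G_{\mu_s}(f,\Om g).
\end{equation}
Fix $u$, and let $s$ vary for the moment. For $0<s<q$ the moment problem is determinate, so $J^-$ is essentially self-adjoint. The first term in \eqref{X} is bounded and the second is a direct sum of multiples of $J^-$. Hence $X$ is essentially self-adjoint on $\mathcal D$, and $G_{\mu_s}$ is the form of its resolvent. The bounded operator $\Om$ preserves $\mathcal D$ and commutes with $X$ there, so \eqref{Gs} holds for these $s$.

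Both sides of \eqref{Gs} are double series that are holomorphic in $0<|s|<q^{-1}$, outside the discrete set where some $y_k$ equals some $[bsq^{2p}]$. Since $u$ is regular, our value of $s$ is not in this set. This proves the claim.

Next, $\big(\tilde f_k\tilde g_k(y)-\tilde f_k\tilde g_k(y_k)\big)/(y_k-y)$ is a polynomial in $y$, so $\mu-\mu_s$ annihilates it. Also $\tilde f_k(y_k)=\gamma_kf_k$. With \eqref{wH} we find
\begin{equation}\label{Gdiff}
G_\mu(f,g)-G_{\mu_s}(f,g)=\frac{\Sigma_u(f,g)}{aN_a\,\theta(bs^{\pm1}/au)}.
\end{equation}
By lemma \ref{lemS}, (iii) implies (i). If (i) holds, we apply the converse in that lemma to $g=e_{00}$, for which $g_1=1/\gamma_1$. This gives $\Pi_\mu(au)=\Pi_\mu(q^2au)$ for all regular $u\in\D$, and (iii) follows by analytic continuation.

\emph{A formula for arbitrary $\mu$.} Let $u,z\in\T$ with $u$ regular, and let $f\in\mathcal D$. Consider
\[
Z(y)=\frac{\hat f(x,y)\,\K_s(x,y,\zeta)}{(au^{\pm1}t^{\pm1})_\infty}.
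\]
This function is meromorphic, with at most simple poles at the points $\xi=[avq^{2k}]$, $v=u^{\pm1}$, $k\ge0$.

On the ellipse $|t|=aq^{2n+1}$, the numerator is $O(M^nq^{-2n^2})$ by \eqref{bound} and \eqref{Kdef}. The denominator has modulus at least $M^{-n-1}q^{-2n^2}$. So $Z$ grows at most polynomially on these ellipses. By \eqref{res} and \eqref{Kk}, the numbers $r_\xi=\lim_{y\to\xi}(\xi-y)Z(y)$ are $O(M^k)$. For large $d$, Cauchy's theorem therefore gives
\[
Z(y)=\text{polynomial}+\sum_\xi r_\xi\frac{(y/\xi)^d}{\xi-y}.
\]
On $\R$ and on the support of $\mu_s$, the sum of the absolute values of the terms is $O(|y|^d)$. So $Z$ is integrable, and we may integrate term by term:
\[
\int Z\,d(\mu-\mu_s)=\sum_\xi r_\xi\,(W_\mu-W_s)(\xi).
\]
The factor $(bst^{\pm1})_\infty$ in $\K_s$ vanishes on the support of $\mu_s$, so $\int Z\,d\mu_s=0$. Inserting \eqref{res}, \eqref{Kk} and \eqref{wH}, we obtain
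\begin{equation}\label{general}
\sum_{i,j}f_{ij}I_{ij}=\frac1{N_a^2}\sum_{v=u^{\pm1}}\frac{\Sigma_v\big(f,p(\zeta)\big)}{av\,\theta(v^{-2})\,\theta(b/asv)\,(qvz^{\pm1}/s)_\infty}.
\end{equation}
In each term the sequences $f_k$ and $p_k(\zeta)$ are formed with $v$ in place of $u$.

\emph{Equivalence of \textup{(ii)} and \textup{(iii)}.} If (iii) holds, then $\Pi_\mu(avq^{2k})=\Pi_\mu(av)$ can be taken out of $\Sigma_v$. Formula \eqref{dualsum} then gives \eqref{dual}, and hence (ii).

Assume (ii). Then the left hand side of \eqref{general} vanishes when $f$ is replaced by $(\Om-\zeta)f$. Multiply the resulting identity by $(qu^{\pm1}z^{\pm1}/s)_\infty$. It becomes an identity between holomorphic functions of $z\ne0$, so it holds at $z=qu/s$. There $(quz^{\pm1}/s)_\infty=0$, while
\[
(qz^{\pm1}/us)_\infty=(q^2/s^2,u^{-2})_\infty\ne0 .
\]
So only the term $v=u$ survives. It says that \eqref{sym} holds for $g_k=p_k([qu/s])$. Since $u$ is regular,
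\[
g_1=\frac s{qu}(1-q^2u^2)(1-abu/s)(1-q^2au/bs)\ne0 .
\]
By lemma \ref{lemS}, $\Pi_\mu(au)=\Pi_\mu(q^2au)$ for all regular $u\in\T$. Now (iii) follows from the identity theorem on both half-discs.
\end{proof}

\begin{rem}
(i) Condition (iii) does not involve $k_1$. So a measure that is compatible with one positive discrete series representation is compatible with all of them. The condition is affine, so the admissible measures form a convex set.

(ii) Condition (i) depends only on $\sigma$. Hence \eqref{dual} holds for $\K_s$ and, after $s\mapsto1/s$, for $\K_{1/s}$. These are the two coefficients in theorem \ref{thmA}.

(iii) Formula \eqref{general} evaluates $I_{ij}$ for every solution of the moment problem, admissible or not.
\end{rem}

\section{The admissible measures}\label{sec5}
In this section we solve condition (iii) of theorem \ref{thmB}. Using the symmetries $s\mapsto1/s$ and $(s,y)\mapsto(-s,-y)$, we may assume that we are in one of three cases:
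\[
\text{(a)}\ \ s\in\T\cap\C_+,\qquad\text{(b)}\ \ s=1,\qquad\text{(c)}\ \ 1<s<q^{-1}.
\]

\subsection{The Nevanlinna parameter}
In case (a), \eqref{res} gives the partial fraction expansion of $1/(bs^{\pm1}t^{\pm1})_\infty$. It reads
\begin{equation}\label{kappa}
W_{1/s}(y)-W_s(y)=\frac{\varkappa}{(bs^{\pm1}t^{\pm1})_\infty},\qquad \varkappa=bN_b\,(s-s^{-1})\,(q^2s^{\pm2})_\infty,
\end{equation}
and it extends analytically to $q<|s|<q^{-1}$. By complex conjugation and \eqref{kappa}, it is enough to check (iii) on $\D_+$. Note that $t\mapsto y$ maps $\D_+$ conformally onto $\C_-$.

Put $L(w)=\sum_{n\ge0}wq^{2n}/(1-wq^{2n})$ and $\varkappa_1=bN_b(q^2)_\infty^2$. For $t\in\D_+$ define
\[
\Xi_\mu(t)=\begin{cases}
\displaystyle\Big(1-\frac{\varkappa}{\Pi_\mu(t)}\Big)\frac{(bt^{\pm1}/s)_\infty}{(bst^{\pm1})_\infty},& s\ne1,\\[3mm]
\displaystyle L(bt)+L(b/t)-\frac{\varkappa_1}{\Pi_\mu(t)},& s=1 .
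\end{cases}
\]
Let $\Delta$ be the closed unit disc in case (a). In cases (b) and (c), let $\Delta$ be the closure of $\C_+$ in the Riemann sphere.

\begin{lem}\label{lemN}
The map $\mu\mapsto\Xi_\mu$ is a bijection from the solutions of the moment problem onto the holomorphic maps $\D_+\to\Delta$. The N-extremal solutions correspond to the constants in $\partial\Delta$.
\end{lem}
\begin{proof}
For $W\in\C$, let $\chi$ be the solution of $(y-J^-)\chi=e_0$ with $\chi_0=W$. The Weyl disc at $y$ is the set of $W$ with $\sum|\chi_j|^2\le-\im W/\im y$. By Nevanlinna's theorem \cite[Ch.~2--3]{Akh}, the functions $W_\mu$ are exactly the holomorphic functions on $\C_-$ whose value at each $y$ lies in this disc. The values lie on its boundary exactly when $\mu$ is N-extremal.

At each $t$ the map $W\mapsto\Xi$ is a M\"obius transformation. By \eqref{kappa} it is nondegenerate and depends holomorphically on $t$. So we must show that it maps the Weyl disc onto $\Delta$. By continuity we may assume $(bs^{\pm1}t^{\pm1})_\infty\ne0$.

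Write $\chi_j=q^jr_j$. Then
\[
\beta_jr_{j+1}+(bq^{2j}y-\sigma)r_j+\beta_{j-1}r_{j-1}=b\,\delta_{j0}.
\]
Multiply by $\bar r_j$, sum over $j$, and take imaginary parts. For $y\in\C_-$ we find that the Weyl disc is given by
\begin{equation}\label{weyl}
\lim_{n\to\infty}\im(r_{n+1}\bar r_n)\le0 .
\end{equation}

Let $r^{(v)}$ be the solution for $\sigma=[v]$ and $W=W_v(y)$. We claim that
\[
r^{(v)}_j=-bv^{j+1}\sqrt{(q^2,b^2)_j}\;\frac{\Phi(bq^{2j};v,t,b/q)}{(bvt^{\pm1})_\infty}.
\]
The right hand side solves the recurrence, by \eqref{qdiff} and the value $\Phi(b/q^2;v,t,b/q)=(bvt^{\pm1})_\infty$. For $v\in\D\setminus\R$ and real $y$ it lies in $\ell^2$, so it equals $-b([v]-J^b_y)^{-1}e_0$. By lemma \ref{lemres} its value at $j=0$ is then $W_v(y)$. The claim follows for all $0<|v|<q^{-1}$ by analytic continuation. In particular, locally uniformly in $v$,
\[
r_j^{(v)}=e(v)\,v^j\big(1+O(q^{2j})\big),\qquad e(v)=-b\sqrt{N_b}\,\frac{v\,(q^2v^2)_\infty}{(bvt^{\pm1})_\infty}.
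\]

Let $s\ne1$. Write $\Pi=(bs^{\pm1}t^{\pm1})_\infty(W-W_s)$ and $h=\Pi/\varkappa$. Then $r=(1-h)r^{(s)}+h\,r^{(1/s)}$. The coefficients $A_+=(1-h)e(s)$ and $A_-=h\,e(1/s)$ of $s^{j}$ and $s^{-j}$ satisfy
\[
\frac{A_+}{A_-}=-s^2\,\frac{(q^2s^2)_\infty}{(q^2/s^2)_\infty}\;\Xi .
\]
In case (a), the limit in \eqref{weyl} is $(|A_+|^2-|A_-|^2)\im s$, and the constant in front of $\Xi$ is unimodular. In case (c), the limit is $(s-s^{-1})\im(A_+\bar A_-)$, and the constant is negative. In both cases \eqref{weyl} is equivalent to $\Xi\in\Delta$.

Let $s=1$. Dividing $r^{(1/s)}-r^{(s)}$ by $s-s^{-1}$ and letting $s\to1$, we find from \eqref{kappa} that
\[
r=r^{(1)}-\frac{\Pi}{\varkappa_1}\,\partial_vr^{(v)}\big|_{v=1}.
\]
We have $e'(1)/e(1)=c+L(bt)+L(b/t)$ with $c$ real. So for $\Pi\ne0$, the sequence $r_j$ is a nonzero multiple of $j+c+\Xi+O(jq^{2j})$, and \eqref{weyl} means $\im\Xi\ge0$. For $\Pi=0$ we have $\Xi=\infty$, and the limit in \eqref{weyl} is zero.
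\end{proof}

\subsection{Classification}
Put
\[
\mathcal B(t)=\frac{(bt/s,\,q^2t/bs)_\infty}{(bst,\,q^2st/b)_\infty}=\prod_c\frac{1-ct/s}{1-cst},
\]
where $c$ runs through the numbers $bq^{2n}$ and $q^{2n+2}/b$, $n\ge0$. In case (c), $\arg\mathcal B$ denotes the continuous branch on $\C_+$ that tends to $0$ as $t\to0$. It is positive.

\begin{thm}\label{thmC}
The admissible measures correspond bijectively to holomorphic maps $\omega:\C_+\to\Delta$, as follows.
\begin{enumerate}
\item[(a)] $\Xi_\mu=\mathcal B\omega$, where $\omega$ is any map with $\omega(q^2t)=s^{-2}\omega(t)$.
\item[(b)] $\Xi_\mu=L(bt)+L(q^2t/b)+\omega$, where $\omega$ is any map with $\omega(q^2t)=\omega(t)-1$.
\item[(c)] $\Xi_\mu=\mathcal B\omega$, where $\omega$ is $0$ or $\infty$, or any map with $\omega(q^2t)=s^{-2}\omega(t)$ and $\arg\omega+\arg\mathcal B\le\pi$ on $\D_+$.
\end{enumerate}
In each case the set of admissible measures has infinite dimension.
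\end{thm}
\begin{proof}
For any solution $\mu$, define $\omega$ on $\D_+$ by the stated relation. Then
\[
\omega=\Big(1-\frac\varkappa{\Pi_\mu}\Big)\frac{\theta(b/st)}{\theta(bs/t)}\quad(s\ne1),\qquad
\omega=L(b/t)-L(q^2t/b)-\frac{\varkappa_1}{\Pi_\mu}\quad(s=1).
\]
Under $t\mapsto q^2t$, the theta quotient is multiplied by $s^{-2}$, and $L(b/t)-L(q^2t/b)$ decreases by $1$. So condition (iii) is equivalent to the functional equation for $\omega$.

Assume that this equation holds. It extends $\omega$ to $\C_+$. We have $\mathcal B(0)=1$ and $L(0)=0$, and $\Delta$ is invariant under multiplication by $s^2$, respectively under real translations. Evaluating $\Xi_\mu$ at $q^{2n}t$ and letting $n\to\infty$, we conclude that $\omega(t)\in\Delta$.

In case (c) with $\omega\not\equiv0,\infty$, take $\arg\omega$ and $\arg\Xi_\mu$ in $[0,\pi]$. The function $\arg\Xi_\mu-\arg\omega-\arg\mathcal B$ is continuous with values in $2\pi\Z$. Near $t=0$ its modulus is less than $2\pi$, so it vanishes. This gives the inequality in (c).

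Conversely, let $\omega$ be as stated. In case (a) every factor of $\mathcal B$ has modulus less than one on $\C_+$. In case (b) we have $\im L>0$ on $\C_+$. In case (c) we use the inequality. So $\Xi$ maps $\D_+$ into $\Delta$ in each case, and lemma \ref{lemN} provides the measure.

We finish by giving families that depend injectively on arbitrarily many parameters. In case (a), take finite combinations, with small coefficients, of the bounded functions $t^{i\tau}$ with $\tau\in\R$ and $q^{2i\tau}=s^{-2}$. In case (b), add to $i-\log t/\log q^2$ small combinations of the $t^{i\tau}$ with $q^{2i\tau}=1$. In case (c), take positive combinations of
\[
\sum_{n\in\Z}s^{-2n}\frac t{t+\xi q^{2n}},\qquad \xi>0 .
\]
These series converge because $1<s<q^{-1}$, and they satisfy $0<\arg\omega<\arg t$. So it remains to show that $\arg\mathcal B\le\pi-\arg t$ on $\D_+$.

The argument of the factor of $\mathcal B$ with index $c$ is the angle at $t$ subtended by the interval $[1/cs,s/c]$. This angle equals
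\[
\int_{1/cs}^{s/c}\frac{\sin\arg t}{[\xi/|t|]-2\cos\arg t}\,\frac{d\xi}\xi,
\]
which is a decreasing function of $\big|\log(c|t|)\big|$. Since $|t|<1$, it increases when $c=bq^{2n}$ is replaced by $1/c$. After these replacements $c$ runs through $q^{2\Z}/b$, and the intervals are disjoint because $s<q^{-1}$. The sum of the angles is therefore at most the angle $\pi-\arg t$ subtended by $(0,\infty)$.
\end{proof}

\begin{cor}\label{corN}
In case \textup{(a)} no N-extremal solution is admissible. In case \textup{(b)} the only admissible N-extremal solution is $\mu_1$. In case \textup{(c)} there are exactly two, namely $\mu_s$ and $\mu_{1/s}$.
\end{cor}
\begin{proof}
Let $\mu$ be admissible and let $t\to0$. If $s\ne1$ and $\Xi_\mu\not\equiv0,\infty$, then $\Xi_\mu(q^2t)/\Xi_\mu(t)\to s^{-2}\ne1$. If $s=1$ and $\Xi_\mu\not\equiv\infty$, then $\Xi_\mu(q^2t)-\Xi_\mu(t)\to-1$. So the only possible constants are $\infty$ and, for $s\ne1$, also $0$. They correspond to $\Pi_\mu=0$ and $\Pi_\mu=\varkappa$ on $\D_+$. In case (a) neither constant lies on $\partial\Delta$.
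\end{proof}

In case (a) the dual formula therefore cannot come from a self-adjoint extension of $J^-$. The choice $\omega=0$ gives a substitute with only one term.

\begin{cor}\label{corAC}
In case \textup{(a)} the measure
\[
d\mu(y)=\frac{\varkappa}{2\pi i}\,\frac{dy}{(bs^{\pm1}t^{\pm1})_\infty},\qquad y\in\R,
\]
is admissible. For $z\in\T$ and regular $u\in\T\cap\C_+$ we have
\[
\frac1{2\pi i}\int_{-\infty}^\infty\frac{S_i(x,y;a)\,R_j(y)\,\K_s(x,y,\zeta)}{(au^{\pm1}t^{\pm1},\,bs^{\pm1}t^{\pm1})_\infty}\,dy
=\frac{C_{ij}(\zeta)\,\psi_m(u)}{auN_a\,\theta(u^{-2})\,\theta(b/asu)\,(quz^{\pm1}/s)_\infty}.
\]
\end{cor}
\begin{proof}
For $\omega=0$ we have $W_\mu=W_{1/s}$ on $\C_-$, and by conjugation $W_\mu=W_s$ on $\C_+$. Both functions are continuous up to $\R$, so Stieltjes inversion and \eqref{kappa} give the density. Now apply \eqref{dual}, with $\Pi_\mu=\varkappa$ on $\D_+$ and $\Pi_\mu=0$ on $\D_-$.
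\end{proof}

\begin{rem}
(i) Weights of this shape occur for the continuous $q^{-1}$-Hermite polynomials in Ismail and Masson \cite{IM}, and for the symmetric Al-Salam--Chihara polynomials in \cite{ChI}. What is new in corollary \ref{corAC} is the admissibility and the integral formula.

(ii) For $\mu=\mu_{1/s}$ in case (c), the function $\Pi_\mu$ is constant. The two terms of \eqref{dual} then combine, by \cite[(III.32)]{GR}, to a multiple of $\phi_m(s)$. This is the continuation of \cite[Thm.~3.10]{G1} to $|s|<q^{-1}$. Together with the determinate case treated there, the dual formula is now settled for every real $\sigma$ and every orthogonality measure.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Akh} N.I. Akhiezer, \emph{The Classical Moment Problem}, Oliver and Boyd, Edinburgh, 1965.
\bibitem{AI} R. Askey, M.E.H. Ismail, \emph{Recurrence relations, continued fractions and orthogonal polynomials}, Mem. Amer. Math. Soc. \textbf{49} (1984), no. 300.
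\bibitem{ARS} R. Askey, M. Rahman, S.K. Suslov, \emph{On a general $q$-Fourier transformation with nonsymmetric kernels}, J. Comput. Appl. Math. \textbf{68} (1996), 25--55.
\bibitem{CI} T.S. Chihara, M.E.H. Ismail, \emph{Extremal measures for a system of orthogonal polynomials}, Constr. Approx. \textbf{9} (1993), 111--119.
\bibitem{Ch} J.S. Christiansen, \emph{The moment problem associated with the Stieltjes--Wigert polynomials}, J. Math. Anal. Appl. \textbf{277} (2003), 218--245.
\bibitem{ChI} J.S. Christiansen, M.E.H. Ismail, \emph{A moment problem and a family of integral evaluations}, Trans. Amer. Math. Soc. \textbf{358} (2006), 4071--4097.
\bibitem{CK1} J.S. Christiansen, E. Koelink, \emph{Self-adjoint difference operators and classical solutions to the Stieltjes--Wigert moment problem}, arXiv:math/0504456.
\bibitem{CK2} J.S. Christiansen, E. Koelink, \emph{Self-adjoint difference operators and symmetric Al-Salam--Chihara polynomials}, arXiv:math/0610534.
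\bibitem{CG} H.S. Cohl, W. Groenevelt, \emph{Connection formulas for Askey--Wilson polynomials and related expansions}, arXiv:2602.15824.
\bibitem{GR} G. Gasper, M. Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.
\bibitem{GZ} Ya.I. Granovskii, A.S. Zhedanov, \emph{New construction of $3nj$-symbols}, J. Phys. A \textbf{26} (1993), 4339--4344.
\bibitem{G1} W. Groenevelt, \emph{Bilinear summation formulas from quantum algebra representations}, Ramanujan J. \textbf{8} (2004), 383--416; numbering as in arXiv:math/0201272.
\bibitem{G2} W. Groenevelt, \emph{Wilson function transforms related to Racah coefficients}, arXiv:math/0501511.
\bibitem{G3} W. Groenevelt, \emph{A solution to the Al-Salam--Chihara moment problem}, arXiv:1812.01282.
\bibitem{GKR} W. Groenevelt, E. Koelink, H. Rosengren, \emph{Continuous Hahn functions as Clebsch--Gordan coefficients}, arXiv:math/0302251.
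\bibitem{IM} M.E.H. Ismail, D.R. Masson, \emph{$q$-Hermite polynomials, biorthogonal rational functions, and $q$-beta integrals}, Trans. Amer. Math. Soc. \textbf{346} (1994), 63--116.
\bibitem{KM} E.G. Kalnins, W. Miller, Jr., \emph{A note on tensor products of $q$-algebra representations and orthogonal polynomials}, J. Comput. Appl. Math. \textbf{68} (1996), 197--207.
\bibitem{KS} R. Koekoek, R.F. Swarttouw, \emph{The Askey-scheme of hypergeometric orthogonal polynomials and its $q$-analogue}, Report 98-17, Delft University of Technology, 1998.
\bibitem{KJ1} H.T. Koelink, J. Van der Jeugt, \emph{Convolutions for orthogonal polynomials from Lie and quantum algebra representations}, SIAM J. Math. Anal. \textbf{29} (1998), 794--822.
\bibitem{KJ2} H.T. Koelink, J. Van der Jeugt, \emph{Bilinear generating functions for orthogonal polynomials}, Constr. Approx. \textbf{15} (1999), 481--497.
\end{thebibliography}

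\end{document}
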